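\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,url}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\numberwithin{equation}{section}

\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\Cas}{Cas}
\DeclareMathOperator{\RS}{RS}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\re}{Re}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
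\newcommand{\cP}{\mathcal{P}}
\newcommand{\bRic}{\overline{\Ric}}
\newcommand{\hook}{\mathbin{\lrcorner}}

\title[Rarita-Schwinger fields in arbitrary dimension]{Rarita-Schwinger fields on nearly K\"ahler and Sasaki-Einstein manifolds of arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ohno and Tomihisa identified the Rarita-Schwinger fields of a compact strict nearly K\"ahler 6-manifold with its harmonic 3-forms. We remove the restriction on the dimension in two ways. First, we prove that the Rarita-Schwinger operator is invertible on every compact strict nearly K\"ahler spin manifold of dimension greater than six. Second, we determine the Rarita-Schwinger fields on Sasaki-Einstein and 3-Sasakian manifolds, the remaining classes of manifolds with real Killing spinors. As an application, every odd dimension $n\geq5$ contains compact positive Einstein manifolds with arbitrarily many Rarita-Schwinger fields, and $S^5$ has an Einstein metric carrying such fields.
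\end{abstract}

\maketitle

\section{Introduction}
A Rarita-Schwinger field on a spin manifold $M$ is a spinor-valued 1-form annihilated both by Clifford contraction and by the twisted Dirac operator $D_{TM}$. These fields form a subspace $\RS(M)$ of the kernel of the Rarita-Schwinger operator $Q$. Wang \cite{Wang} related them to deformations of metrics with special spinors. Unlike harmonic spinors, they can exist in positive scalar curvature. Homma and Semmelmann \cite{HS} gave positive Einstein examples, and computed $\ker Q$ on irreducible symmetric spaces of compact type and on positive quaternion-K\"ahler manifolds. B\"ar and Mazzeo \cite{BM} showed that $\dim\RS(M)$ is unbounded in each dimension $n\geq4$, using negative Einstein manifolds and their products with tori.

Ohno and Tomihisa \cite{OT} proved that on a compact strict nearly K\"ahler 6-manifold, $\RS(M)$ is isomorphic to the space $\mathcal H^3(M)$ of harmonic 3-forms. These manifolds are the six-dimensional members of two larger classes: strict nearly K\"ahler manifolds, and manifolds with real Killing spinors. In this paper we determine the Rarita-Schwinger fields in both classes.

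In higher dimensions a nearly K\"ahler metric need not be Einstein, and the Killing spinor on which the proof in \cite{OT} rests is not available. Our argument has three steps. In Section \ref{sec:pre} we use Nagy's structure theorem to describe the torsion by a compact Lie algebra. In Section \ref{sec:comp} we write $D_{TM}$ as a cubic Dirac operator plus a term of order zero, and we estimate this term by recognizing it as a block of Kostant's operator for the adjoint representation. In Section \ref{sec:NK} we deduce a spectral gap for $D_{TM}$ which is large enough to control $Q$ as well.

\begin{maintheorem}\label{thmA}
Let $(M^n,g,J)$ be a compact strict nearly K\"ahler spin manifold. Then
\[
\ker Q=\ker D_{TM}=\RS(M)\cong
\begin{cases}\mathcal H^3(M)& (n=6),\\ 0& (n>6).\end{cases}
\]
\end{maintheorem}

The isomorphism for $n=6$ is the theorem of \cite{OT}, which we quote. Corollary \ref{cor:nonstrict} extends the description of $\RS(M)$ to all compact nearly K\"ahler spin manifolds that are not K\"ahler.

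By B\"ar's classification \cite{Bar}, a compact simply connected manifold with a real Killing spinor is a round sphere, a nearly K\"ahler 6-manifold, a nearly parallel $\mathrm G_2$-manifold, or a Sasaki-Einstein (possibly 3-Sasakian) manifold. Round spheres have no Rarita-Schwinger fields \cite{HS}. On nearly parallel $\mathrm G_2$-manifolds, Ohno \cite{Ohno} identified $\RS(M)$ with an eigenspace of $\ast d$ on $\Omega^3_{27}M$. The Sasaki-Einstein and 3-Sasakian cases are posed as the remaining problem in \cite{OhnoPlan}, and we solve them in Section \ref{sec:SE}. Let $C=(\mathbb R_+\times M,dt^2+t^2g)$ be the K\"ahler cone without its vertex and $\Theta$ its holomorphic tangent bundle. Let $H^1(C,\Theta)_w$ be the $w$-eigenspace of the Lie derivative along $t\partial_t$ on Dolbeault cohomology.

\begin{maintheorem}\label{thmB}
Let $M$ be a compact simply connected Sasaki-Einstein manifold of dimension $n\geq5$. Then
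\[
\RS(M)\cong H^1(C,\Theta)_{-n/2}\oplus\overline{H^1(C,\Theta)_{-n/2}}.
\]
On every compact 3-Sasakian manifold, $\RS(M)=0$.
\end{maintheorem}

Thus these fields come from infinitesimal deformations of the complex cone of one particular weight, and they can be counted without knowing the metric. Related links between Kaluza-Klein modes and Kohn-Rossi cohomology appear in physics \cite{EST}. In Section \ref{sec:ex} we carry out the count for Brieskorn-Pham links and obtain a positive Einstein counterpart of \cite{BM}.

\begin{maintheorem}\label{thmC}
For each odd $n\geq5$, the number $\dim\RS(M)$ is unbounded among compact simply connected Sasaki-Einstein $n$-manifolds. The sphere $S^5$ has a Sasaki-Einstein metric with $\dim\RS=2$.
\end{maintheorem}

\section{Preliminaries}\label{sec:pre}
Manifolds are connected, and spaces of spinors and forms are complex. We use $X\cdot X=-|X|^2$ and sum over repeated indices of an orthonormal frame $\{e_i\}$. The $L^2$-product and norm are written $(\cdot,\cdot)$ and $\|\cdot\|$.

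\subsection{Rarita-Schwinger fields}
Let $S=S_{1/2}$ be the spinor bundle, $D$ the Dirac operator, and $D_{TM}=e_i\cdot\nabla_{e_i}$ the twisted Dirac operator on $S\otimes TM$. The map
\[
u:S\to S\otimes TM,\qquad u\zeta=e_i\cdot\zeta\otimes e_i,
\]
has adjoint $u^*(\phi_i\otimes e_i)=-e_i\cdot\phi_i$. Put $S_{3/2}=\ker u^*$. The \emph{Rarita-Schwinger operator} $Q$ is the restriction of $D_{TM}$ to $\Gamma(S_{3/2})$ followed by orthogonal projection onto $S_{3/2}$, and
\[
\RS(M)=\Gamma(S_{3/2})\cap\ker D_{TM}\subset\ker Q.
\]
On a quotient by a covering group, each of these kernels is the invariant part of the corresponding kernel on the covering.

\subsection{Nearly K\"ahler manifolds}
An almost Hermitian manifold is \emph{nearly K\"ahler} if $(\nabla_XJ)X=0$ for all $X$, and \emph{strict} if moreover $\nabla_XJ\neq0$ for $X\neq0$. Its canonical Hermitian connection is
\[
\bar\nabla_X=\nabla_X+\tau_X,\qquad \tau_X=-\tfrac12J(\nabla_XJ).
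\]
The endomorphism $\tau_X$ anticommutes with $J$, the torsion is $2\tau_XY$, and $\tau(X,Y,Z)=g(\tau_XY,Z)$ is a $\bar\nabla$-parallel 3-form. Consequently the curvature $\bar R_{XYZV}=g(\bar R(X,Y)Z,V)$ is symmetric in pairs, and
\begin{equation}\label{bianchi}
\mathop{\mathfrak S}_{X,Y,Z}\bar R_{XYZV}=4\mathop{\mathfrak S}_{X,Y,Z}g(\tau_XY,\tau_ZV).
\end{equation}
The symmetric endomorphism $r=-\tau_{e_i}\tau_{e_i}\geq0$ satisfies
\begin{equation}\label{gray}
\Ric=\bRic+r,\qquad \tr(r\Ric)=5\tr(r^2).
\end{equation}
The second formula follows from $\Ric-\Ric^*=4r$ and the trace of Gray's identity $g(re_i,e_j)(R_{Xe_iYe_j}-5R_{Xe_i\,JY\,Je_j})=0$. See \cite{Gray} and \cite[Section 2]{GM} for these facts.

\begin{theorem}[\cite{Gray,Nagy1,Nagy2}]\label{thm:nagy}
A complete strict nearly K\"ahler manifold has positive Ricci curvature and compact universal covering. This covering is a Riemannian product of strict nearly K\"ahler manifolds of the following types:
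\begin{enumerate}
\item[(I)] six-dimensional manifolds, which are Einstein;
\item[(II)] twistor spaces of positive quaternion-K\"ahler manifolds of dimension $4k\geq8$, with the canonical nearly K\"ahler structure;
\item[(III)] irreducible naturally reductive 3-symmetric spaces of dimension at least $12$, with the canonical almost complex structure.
\end{enumerate}
\end{theorem}

The dimension bound in (III) holds because dimension $8$ does not occur \cite{Gray} and every factor of dimension $10$ is of type (II) \cite{Nagy1}. The spaces of type (III) are listed in \cite{WG,GM}. They have the form $G/H$ with $G$ compact, simply connected and semisimple, and $\bar\nabla$ is the canonical homogeneous connection. Their metric comes from a multiple of the Killing form. Indeed, the isotropy representation on $T^{1,0}$ is either irreducible or has two or three inequivalent summands, and in the latter case skew symmetry of the torsion forces the scaling factors to agree.

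\subsection{The curvature endomorphism}
By pair symmetry we can write, at each point,
\[
\bar R(X,Y)=-\sum_\alpha\epsilon_\alpha\, g(Z_\alpha X,Y)Z_\alpha
\]
with $\epsilon_\alpha\in\mathbb R$ and $Z_\alpha$ in the holonomy algebra of $\bar\nabla$. On a bundle $F$ associated with a reduction of the frame or spin bundle preserved by $\bar\nabla$, put
\[
q_F=q_F(\bar R)=-\sum_\alpha\epsilon_\alpha(Z_\alpha^F)^2,\qquad
\bar\Delta=\bar\nabla^*\bar\nabla+q_F,
\]
where $Z^F$ is the action of $Z$ on $F$. Thus $Z^S=\frac14g(Ze_i,e_j)e_ie_j$ and $q_{TM}=\bRic$. The Hermitian Laplace operator $\bar\Delta$ commutes with $\bar\nabla$-parallel bundle maps.

\begin{lemma}\label{lem:c}
On $S$ we have $q_S+\tau^2=c$, where $\tau$ acts by Clifford multiplication and $c=\frac18\tr\bRic+\frac16\tr r$.
\end{lemma}

\begin{proof}
In the Clifford algebra, with $e_{ijkl}=e_i\wedge e_j\wedge e_k\wedge e_l$,
\[
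q_S=\tfrac18\tr\bRic+\tfrac1{16}\bar R_{ijkl}\,e_{ijkl},\qquad
\tau^2=\tfrac16\tr r-\tfrac14g(\tau_{e_i}e_j,\tau_{e_k}e_l)\,e_{ijkl}.
\]
The 4-forms cancel by \eqref{bianchi}.
\end{proof}

\subsection{Algebraic results on the factors}\label{sub:model}
To a factor of type (II) or (III) we attach an orthogonal decomposition $\g=\h\oplus\m$ of a compact semisimple Lie algebra, whose inner product is minus the Killing form. In type (III) it is the decomposition belonging to $G/H$. We scale the metric accordingly and put $W=0$.

In type (II) take $\g=\mathfrak{sp}(k+1)$ and $\h=\mathfrak u(1)\oplus\mathfrak{sp}(k)$. Scale the base $N^{4k}$ to have the scalar curvature of $\mathbb HP^k$ with its Killing metric. The curvature of $N$ is then that of $\mathbb HP^k$ plus a Ricci-flat algebraic curvature tensor $W\in\Sym^2\mathfrak{sp}(k)$ \cite{Salamon}. On the $\Sp(1)\Sp(k)$-frame bundle $P$, the sum $\theta$ of the Levi-Civita form and the solder form is therefore a $\g$-valued 1-form with $d\theta+\frac12[\theta,\theta]=W$. The twistor space is $P/H$ with $H=\mathrm U(1)\Sp(k)$. The $\m$-part of $\theta$ transfers to it the metric and almost complex structure of the nearly K\"ahler $\C P^{2k+1}$, which gives the canonical structure. The $\h$-part is a Hermitian connection with skew torsion $-[X,Y]_\m$, so it is $\bar\nabla$.

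We call a factor of type (II) or (III) with this scale \emph{normalized}. In both types,
\begin{equation}\label{model}
\tau_XY=-\tfrac12[X,Y]_\m,\qquad \bar R(X,Y)=-\ad[X,Y]_\h+W(X,Y).
\end{equation}
Hence $q_F=\Cas_F+q_F(W)$, where $\Cas\geq0$ is the Casimir operator of $\h$ for the inner product of $\g$. Since $W$ is Ricci-flat and satisfies the first Bianchi identity, $q_{TM}(W)=0$ and $q_S(W)=0$.

\begin{lemma}\label{lem:num}
A normalized factor of dimension $n$ has constant scalar curvature and satisfies $\bRic\leq\frac12$, $\Ric\geq\frac14$, and
\[
c\geq\frac n{18},\qquad \scal\geq\frac{5n}{12},\qquad |\Ric^0|^2\leq\frac n{576},
\]
where $\Ric^0$ is the trace-free Ricci tensor.
\end{lemma}

\begin{proof}
The Casimir operator of $\g$ is the identity on $\g$. Restricted to $\m$, this reads $2\bRic+4r=\Id$. As $\bRic=\Cas_\m\geq0$, we get $\bRic\leq\frac12$ and $\Ric=\frac12-r\geq\frac14$. Put $x=\tr r$. By \eqref{gray}, $x=12\tr(r^2)\geq12x^2/n$, so $x\leq n/12$. The remaining claims follow from
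\[
c=\frac n{16}-\frac x{12},\qquad \scal=\frac n2-x,\qquad |\Ric^0|^2=\frac x{12}-\frac{x^2}n.\qedhere
\]
\end{proof}

We record the representations needed in type (II). Let $\C_p$ be the $\mathrm U(1)$-module of weight $p$, let $E=\C^{2k}$, and let $\wedge_0^aE$ $(0\leq a\leq k)$ be the primitive exterior powers. For $b\in\{0,1\}$ and $b\leq a$, let $V_{p,a,b}$ be the tensor product of $\C_p$ with the Cartan summand of $\wedge^a_0E\otimes\wedge^b_0E$. The highest weight formula gives
\begin{equation}\label{cas}
4(k+2)\Cas_{V_{p,a,b}}=p^2+a(2k+2-a)+b(2k+3).
\end{equation}
The summands of $\m^\C$ are $V_{\pm1,1,0}$ and $V_{\pm2,0,0}$. Therefore
\begin{equation}\label{twconst}
\bRic\leq\frac{k+1}{2(k+2)},\qquad c=\frac{(k+1)^2}{4(k+2)}.
\end{equation}
The spinor module of the base is $\bigoplus_a\Sym^{k-a}(\C_1\oplus\C_{-1})\otimes\wedge^a_0E$ (cf.\ \cite{HS}), and that of the fibre is $\C_1\oplus\C_{-1}$. So the summands of the spinor module $\Sigma$ of $\m$ are the $V_{p,a,0}$ with
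\begin{equation}\label{spinor}
|p|\leq k+1-a,\qquad p+a\equiv k+1\pmod 2.
\end{equation}
Every $\wedge^a_0E$ occurs here, and $W$ involves only $\mathfrak{sp}(k)$. Thus $q_S(W)=0$ implies that $q(W)$ vanishes on $V_{p,a,0}$ for all $p$ and $a$.

\section{Comparison of differential operators}\label{sec:comp}
In this section $M$ is a simply connected normalized factor with a spin structure. For a bundle $F$ associated with a unitary representation of $H$, consider the formally self-adjoint operator
\[
\cD_F=e_i\cdot\bar\nabla_{e_i}-\tau\qquad\text{on }S\otimes F.
\]
Put $\cD=\cD_{TM}$ and $\cA=e_i\cdot\otimes\,\tau_{e_i}$. Since $\tau_X^S=\frac12(X\hook\tau)\cdot$ and $e_i\cdot(e_i\hook\tau)=3\tau$, we have
\begin{equation}\label{compare}
D_{TM}=\cD-\left(\tfrac12\tau+\cA\right).
\end{equation}
The following is the twisted form of the Kostant-Parthasarathy formula for parallel torsion (cf.\ \cite{Kostant,Agricola,AF}).

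\begin{proposition}\label{prop:square}
On $S\otimes F$ we have $\cD_F^2=\bar\Delta+c-\Id\otimes q_F$.
\end{proposition}

\begin{proof}
For $\bar D=e_i\cdot\bar\nabla_{e_i}$, the Ricci identity gives
\[
\bar D^2=\bar\nabla^*\bar\nabla+\tfrac12e_ie_j\bar R^{S\otimes F}(e_i,e_j)-2(e_l\hook\tau)\cdot\bar\nabla_{e_l}.
\]
The last term equals $\bar D\tau+\tau\bar D$, so it cancels in $(\bar D-\tau)^2$. The curvature term is
\[
-2\sum_\alpha\epsilon_\alpha Z^S_\alpha(Z^S_\alpha+Z^F_\alpha)=q_{S\otimes F}+q_S-q_F.
\]
Now apply Lemma \ref{lem:c}.
\end{proof}

We next bound the term of order zero in \eqref{compare}.

\begin{lemma}\label{lem:block}
For $\phi\in S\otimes TM$ and either sign,
\[
\left|\left(\tfrac12\tau\pm\cA\right)\phi\right|^2\leq\tfrac14\langle(1+c-\Cas)\phi,\phi\rangle.
\]
\end{lemma}

\begin{proof}
On $\Sigma\otimes\g$ consider Kostant's self-adjoint operator $K=e_i\cdot\otimes\ad e_i-\tau\otimes\Id$, where $\{e_i\}$ is an orthonormal basis of $\m$. By \eqref{model}, the terms of $K^2$ containing $[e_i,e_j]_\m$ cancel against the anticommutator with $\tau$. With an orthonormal basis $\{Z_\alpha\}$ of $\h$, we obtain
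\begin{align*}
K^2&=-\sum_i(\ad e_i)^2+2\sum_\alpha Z_\alpha^S\otimes\ad Z_\alpha+\tau^2\\
&=1-\Cas_{\Sigma\otimes\g}+\Cas_\Sigma+\tau^2=1+c-\Cas_{\Sigma\otimes\g}.
\end{align*}
For $\phi\in\Sigma\otimes\m$, the orthogonal projection of $K\phi$ onto $\Sigma\otimes\m$ is $-(\tau+2\cA)\phi$. This proves the estimate with the plus sign. The isometry $\Id\otimes J$ commutes with $\tau$ and $\Cas$ and anticommutes with $\cA$, which gives the other sign.
\end{proof}

Let $\cP$ be the space of $\bar\nabla$-parallel sections of $S\otimes TM$. Put $\ell=\frac15$ in type (II) with $k\geq3$, and $\ell=\frac38$ in all other cases.

\begin{lemma}\label{lem:laplace}
On the $L^2$-orthogonal complement of $\cP$ we have $\bar\Delta+\frac14\Cas\geq\ell$.
\end{lemma}

\begin{proof}
In type (III), $\bar\Delta$ is the Casimir operator of $G$ acting on sections (cf.\ \cite{MS}), and invariant sections are parallel. The least Casimir eigenvalue of a non-trivial irreducible representation is $\frac{l^2-1}{2l^2}$ for $\mathfrak{su}(l)$, $\frac{2l+1}{4l+4}$ for $\mathfrak{sp}(l)$, and at least $\frac12$ for the other simple Lie algebras. Hence $\bar\Delta\geq\frac38$ on $\cP^\perp$.

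In type (II) we vary the twisting bundle, an idea used on quaternion-K\"ahler manifolds by Semmelmann and Weingart \cite{SW}. The product $\wedge^a_0E\otimes E$ consists of its Cartan summand and the modules $\wedge_0^{a\pm1}E$. So by \eqref{spinor}, each irreducible summand of $\Sigma\otimes\m$ is some $V=V_{p,a,b}$ with $p+a+b\equiv k+1\pmod2$. It suffices to treat each summand, and by symmetry we may assume $p\geq0$.

The module $F=V_{p+k+1-b,a,0}$ is a representation of $H$, because $p+k+1-b+a$ is even. Since $\Sigma$ contains $V_{-(k+1-b),b,0}$, there is a parallel embedding of the bundle $V$ into $S\otimes F$. As $\cD_F^2\geq0$ and $q_F(W)=0$, Proposition \ref{prop:square}, \eqref{cas} and \eqref{twconst} give
\begin{equation}\label{lower}
4(k+2)\bar\Delta\geq(p+k+1-b)^2-(k+1-a)^2\geq0\qquad\text{on }\Gamma(V).
\end{equation}

Let $k\geq3$, so that $\frac{k+1}{4(k+2)}\geq\frac15$. If $p+a-b\geq1$, the bound in \eqref{lower} is at least $2k-1\geq k+1$. If $V=V_{0,1,1}$, then $\frac14\Cas=\frac{k+1}{4(k+2)}$. The only remaining module is the trivial one. There a section orthogonal to $\cP$ is a function of mean zero, and $\bar\Delta\geq\frac14$ by Lichnerowicz's eigenvalue estimate and $\Ric\geq\frac14$.

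Let $k=2$. Then $p+a+b$ is odd, and our bounds increase with $p$. For
\[
(p,a,b)=(1,0,0),\ (0,1,0),\ (1,2,0),\ (1,1,1),\ (0,2,1),
\]
formulas \eqref{cas} and \eqref{lower} bound $16(\bar\Delta+\frac14\Cas)$ below by $\frac{29}4,\frac{25}4,\frac{69}4,\frac{33}4,\frac{27}4$. All of these exceed $6=16\ell$.
\end{proof}

\section{Rarita-Schwinger fields on nearly K\"ahler manifolds}\label{sec:NK}
We begin with a uniform spectral gap. The constant is not meant to be optimal.

\begin{proposition}\label{prop:gap}
On a simply connected normalized spin factor, every section $\phi$ of $S\otimes TM$ satisfies $\|D_{TM}\phi\|\geq\frac9{100}\|\phi\|$.
\end{proposition}

\begin{proof}
Let $\rho$ be the largest eigenvalue of $\bRic$, and put
\[
\varepsilon=\min\left\{\sqrt{c-\rho+\ell},\ 2\sqrt{c-\rho}\right\}-\tfrac12\sqrt{1+c}.
\]
This expression increases with $c$ and decreases with $\rho$. Lemma \ref{lem:num} and \eqref{twconst} give the following bounds.
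\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|ccc|l}
\text{type}&c\geq&\rho\leq&\ell&\varepsilon\geq\\ \hline
\text{(II)},\ k=2&9/16&3/8&3/8&3/4-5/8=0.125\\
\text{(II)},\ k=3&4/5&2/5&1/5&\sqrt{3/5}-\sqrt{9/20}>0.103\\
\text{(II)},\ k\geq4&1&1/2&1/5&\sqrt{7/10}-\sqrt{1/2}>0.129\\
\text{(III)}&2/3&1/2&3/8&\sqrt{13/24}-\sqrt{5/12}>0.0904
\end{array}
\]
It is therefore enough to show $\|D_{TM}\phi\|\geq\varepsilon$ when $\|\phi\|=1$. By \eqref{compare}, $D_{TM}$ preserves $\cP$, and hence also $\cP^\perp$. We treat these spaces separately.

Let $\phi\in\cP^\perp$ and $y=\frac14(\Cas\phi,\phi)\geq0$. Proposition \ref{prop:square} and Lemma \ref{lem:laplace} give $\|\cD\phi\|^2\geq c-\rho+\ell-y$. By \eqref{compare} and Lemma \ref{lem:block},
\[
\|D_{TM}\phi\|\geq\sqrt{c-\rho+\ell-y}-\sqrt{\tfrac14(1+c)-y}.
\]
The first radicand is the larger one, since $\varepsilon>0$. So the right-hand side increases with $y$ and is at least $\varepsilon$.

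Let $\phi\in\cP$. Then $\bar\Delta\phi=0$ and $\cD\phi=-\tau\phi$, so Proposition \ref{prop:square} gives $\|\tau\phi\|^2\geq c-\rho$. Moreover,
\[
D_{TM}\phi=-2\tau\phi+\left(\tfrac12\tau-\cA\right)\phi.
\]
Lemma \ref{lem:block} with the minus sign yields $\|D_{TM}\phi\|\geq2\sqrt{c-\rho}-\frac12\sqrt{1+c}\geq\varepsilon$.
\end{proof}

For compact positive Einstein manifolds, $\ker Q=\RS(M)$ by \cite[Proposition 4.1]{HS}. The gap allows us to prove this equality without the Einstein condition, for arbitrary relative scales of the factors.

\begin{proposition}\label{prop:Q}
Let $M=M_1\times\dots\times M_s$ be a compact simply connected spin manifold whose factors are of type (I), (II) or (III). Then $\ker Q=\ker D_{TM}=\RS(M)$.
\end{proposition}

\begin{proof}
Put $n_j=\dim M_j$ and $\mu_j=\scal_j/n_j$. Define $u_j\eta=e_a\cdot\eta\otimes e_a$, $\nabla^j\eta=\nabla_{e_a}\eta\otimes e_a$ and $D_j=e_a\cdot\nabla_{e_a}$ by summing over a frame $\{e_a\}$ of $TM_j$ only. Then $u_j^*u_j=n_j$ and $u_j^*\nabla^j=-D_j$. The $D_j$ anticommute, so $D^2=\sum_jD_j^2$. By the Lichnerowicz formula, $D^2\geq\frac14\scal_j>\mu_j$. Hence $L_j=(D^2-\mu_j)^{-1}$ exists, is positive, and commutes with every $D_i$.

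The Clifford relation and $e_i\cdot R^S(e_i,X)=\frac12\Ric(X)\cdot$ give
\[
D_{TM}u_j\eta=-u_jD\eta-2\nabla^j\eta,\qquad
D_{TM}\nabla^j\eta=\nabla^jD\eta+\tfrac12\Ric(e_a)\cdot\eta\otimes e_a.
\]
Writing $v_j\eta=\Ric_j^0(e_a)\cdot\eta\otimes e_a$, so that $|v_j\eta|=|\Ric_j^0||\eta|$, we find
\begin{equation}\label{test}
D_{TM}(u_jD\eta+2\nabla^j\eta)=-u_j(D^2-\mu_j)\eta+v_j\eta.
\end{equation}

Let $Q\phi=0$. Then $u^*\phi=0$ and $D_{TM}\phi=u\zeta$ for a spinor field $\zeta$. Suppose that $\zeta\neq0$. The component $\phi^j$ of $\phi$ in $S\otimes TM_j$ satisfies $D_{TM}\phi^j=u_j\zeta$. Take the $L^2$-product of \eqref{test} with $\phi^j$, for $\eta=L_jD\zeta$. Since $D_jD+DD_j=2D_j^2$, $D_j^2\leq D^2$ and $D^2L_j\geq1$, we obtain
\begin{equation}\label{pair}
\begin{split}
-\re(u_j^*\phi,D\zeta)&=\big(\zeta,(n_jD^2-2D_j^2)L_j\zeta\big)-\re(\phi^j,v_j\eta)\\
&\geq(n_j-2)\|\zeta\|^2-\|\phi^j\|\,\|v_j\eta\|.
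\end{split}
\end{equation}
We claim that this is positive. In type (I) this holds because $v_j=0$. Otherwise $n_j\geq10$. Rescaling the whole of $M$ does not affect the claim, so we may assume that $M_j$ is normalized.

On $S\otimes TM_j$ write $D_{TM}=D'+D''$, where $D'$ differentiates along $M_j$ and $D''$ along the other factors. These operators are formally self-adjoint and anticommute. On each slice parallel to $M_j$, the operator $D'$ is a sum of copies of $D_{TM_j}$. Proposition \ref{prop:gap} thus gives
\[
\|\phi^j\|\leq\tfrac{100}9\|D_{TM}\phi^j\|=\tfrac{100}9\sqrt{n_j}\,\|\zeta\|.
\]
The function $\lambda/(\lambda^2-\mu_j)$ decreases for $\lambda\geq\frac12\sqrt{\scal_j}$. By Lemma \ref{lem:num},
\[
\|v_j\eta\|\leq\frac{n_j}{n_j-4}\,\frac{2|\Ric^0_j|}{\sqrt{\scal_j}}\,\|\zeta\|\leq\frac{n_j}{n_j-4}\,\frac{\|\zeta\|}{\sqrt{60}}.
\]
The claim now follows from
\[
\frac{100}{9\sqrt{60}}<\frac32,\qquad \frac{n^{3/2}}{(n-2)(n-4)}<\frac23\quad(n\geq10).
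\]
But the left-hand sides of \eqref{pair} add up to $-\re(u^*\phi,D\zeta)=0$, a contradiction. Hence $\zeta=0$, and $\ker Q=\RS(M)\subset\ker D_{TM}$.

It remains to prove $\ker D_{TM}\subset\RS(M)$. Suppose $s\geq2$. The bundle $TM_j$ is flat along the other factors, so on $S\otimes TM_j$ we have
\[
D_{TM}^2\geq(D'')^2\geq\tfrac14\sum_{i\neq j}\scal_i>0.
\]
Together with Proposition \ref{prop:gap}, this shows
\begin{equation}\label{vanish}
\ker D_{TM}=0\qquad\text{if }\dim M>6.
\end{equation}
If $\dim M=6$ and $D_{TM}\phi=0$, then \eqref{test} shows that $u^*\phi$ is orthogonal to the image of the invertible operator $D^2-\mu_1$. So $u^*\phi=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
By Theorem \ref{thm:nagy}, Proposition \ref{prop:Q} applies to the universal covering of $M$. The three kernels therefore coincide on $M$, and for $n>6$ they vanish by \eqref{vanish}. For $n=6$ we have $\RS(M)\cong\mathcal H^3(M)$ by \cite{OT}.
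\end{proof}

\section{Rarita-Schwinger fields on Sasaki-Einstein manifolds}\label{sec:SE}
Let $M$ be a compact spin manifold of dimension $n=2m+1\geq3$ with $\Ric=(n-1)g$. Its cone $C$ is Ricci-flat, and $\xi=t\partial_t$ satisfies $\nabla\xi=\Id$. We lift the equation to $C$, as B\"ar did for Killing spinors \cite{Bar}. We then convert spinor-valued 1-forms into differential forms, as was done on compact manifolds of special holonomy in \cite{Wang,HS}.

A tensor or spinor field $\Phi$ on $C$ has \emph{rate} $\lambda$ if $\nabla_\xi\Phi=\lambda\Phi$. Since $C$ is Ricci-flat, $D_{TC}^2$ is the standard Laplace operator $\Delta=\nabla^*\nabla+q(R)$ \cite[Section 2]{HS}. This operator commutes with parallel bundle maps. It equals $\nabla^*\nabla$ on spinors and vector fields, and the Hodge Laplacian on forms. The next lemma is an instance of separation of variables on cones (cf.\ \cite{Cheeger}).

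\begin{lemma}\label{lem:cone}
(i) If $1-n<\lambda<0$, then $\nabla^*\nabla$ maps the fields of rate $\lambda$ bijectively onto those of rate $\lambda-2$.

(ii) A $p$-form $\gamma$ of rate $-n/2$ with $\Delta\gamma=0$ vanishes if $|p-m-1|\geq2$.
\end{lemma}

\begin{proof}
(i) Along $t=1$, the operator is the rough Laplacian of the restricted connection on $M$ plus the positive constant $-\lambda(\lambda+n-1)$.

(ii) A $p$-form of rate $\lambda$ can be written $t^{\lambda+p}(\frac{dt}t\wedge\alpha+\beta)$ with forms $\alpha,\beta$ on $M$. If it is closed and co-closed, then $d\alpha=(\lambda+p)\beta$ and $\delta\beta=(\lambda+n+1-p)\alpha$. With $x=\lambda+m+1$ and $y=p-m-1$, this gives
\[
(x+y)\|\beta\|^2=(x-y)\|\alpha\|^2.
\]
So such a form vanishes when $|y|>|x|$. Apply this first to $d\delta\gamma=-\delta d\gamma$, for which $x=-\frac32$ and $|y|\geq2$. It follows that $d\gamma$ and $\delta\gamma$ are closed and co-closed. They have $x=-\frac12$ and $|y|\geq1$, so they vanish. Finally apply it to $\gamma$, for which $x=\frac12$.
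\end{proof}

For a parallel subbundle $F\subset TC^\C$, let $\cK^\pm(F)$ be the space of sections of $S_C^\pm\otimes F$ of rate $-n/2$ in the kernel of $D_{TC}$.

\begin{proposition}\label{prop:lift}
Restriction to $t=1$ gives $\cK^\pm(TC^\C)\cong\RS(M)$ for either sign. Clifford multiplication by $\partial_t$ interchanges $\cK^+(F)$ and $\cK^-(F)$.
\end{proposition}

\begin{proof}
Let $\Phi\in\cK^\pm(TC^\C)$, regarded as a spinor-valued 1-form. Its Clifford contraction $\chi$ is a spinor of rate $-n/2$ with $\Delta\chi=0$, so $\chi=0$ by Lemma \ref{lem:cone}(i). The spinor $\Phi(\xi)$ has rate $1-n/2$ and satisfies
\[
D(\Phi(\xi))=(D_{TC}\Phi)(\xi)+\chi=0.
\]
By the same lemma, $\Phi(\xi)=0$.

Along $t=1$, the bundle $S_C^\pm$ with multiplication $X\bullet=X\cdot\partial_t\cdot$ is the spinor bundle of $M$, up to a sign of the multiplication which does not affect $\RS(M)$. The connections are related by
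\[
\nabla^C_X\zeta=\nabla_X\zeta+\tfrac12\partial_t\cdot X\cdot\zeta,\qquad \nabla^C_XY=\nabla_XY-g(X,Y)\partial_t.
\]
Let $\Phi$ be any section of rate $\lambda$ with $\Phi(\xi)=0$, and let $\phi=\phi_i\otimes e_i$ be its restriction. Along $t=1$ we obtain
\[
D_{TC}\Phi=\partial_t\cdot\Big(\big(\lambda+\tfrac n2\big)\phi+D_{TM}\phi-e_i\bullet\phi_i\otimes\partial_t\Big).
\]
For $\lambda=-n/2$ this vanishes exactly when $\phi\in\RS(M)$. The last assertion holds because $\partial_t\cdot$ commutes with the connection of $M$, anticommutes with $X\bullet$, and acts only on the spinor factor.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
The cone is simply connected, K\"ahler and Ricci-flat, so it has a parallel holomorphic volume form. Hence there are parallel isomorphisms $S_C^+\cong\wedge^{0,\mathrm{even}}$, $S_C^-\cong\wedge^{0,\mathrm{odd}}$ and $\Theta\cong\wedge^{m,0}$. On $S_C\otimes\Theta$ we have $D_{TC}=\sqrt2(\bar\partial+\bar\partial^*)$. Charge conjugation maps $\cK^-(\bar\Theta)$ antilinearly onto one of the spaces $\cK^\pm(\Theta)$. With $\cK=\cK^-(\Theta)$, Proposition \ref{prop:lift} gives
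\[
\RS(M)\cong\cK^-(\Theta)\oplus\cK^-(\bar\Theta)\cong\cK\oplus\overline{\cK}.
\]

Let $\Phi\in\cK$. Its component in $\wedge^{0,q}\otimes\Theta\cong\wedge^{m,q}$ is annihilated by $\Delta$, so it vanishes for $q\geq3$ by Lemma \ref{lem:cone}(ii). Therefore
\begin{equation}\label{K}
\cK=\{\Phi\in\Omega^{0,1}(C,\Theta)\text{ of rate }-n/2\mid\bar\partial\Phi=0,\ \bar\partial^*\Phi=0\}.
\end{equation}
On vector-valued 1-forms $\mathcal L_\xi=\nabla_\xi$, because $\nabla\xi=\Id$. So taking the Dolbeault class defines a map $\cK\to H^1(C,\Theta)_{-n/2}$. We show that it is bijective.

For $\Phi\in\cK$, the component of degree zero of $\partial_t\cdot\Phi\in\cK^+(\Theta)$ is a non-zero multiple of $\partial_t\hook\Phi$. This is a vector field of rate $-n/2$ annihilated by $\Delta$, so $\partial_t\hook\Phi=0$ by Lemma \ref{lem:cone}(i). If $\Phi=\bar\partial X$ for a smooth section $X$ of $\Theta$, integration by parts over $\{1\leq t\leq2\}$ thus has no boundary term, and
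\[
\int|\Phi|^2=\int\langle X,\bar\partial^*\Phi\rangle=0.
\]
This proves injectivity.

Now let $\Psi$ be $\bar\partial$-closed with $(\mathcal L_\xi+\frac n2)\Psi=\bar\partial Y$. Integration along the rays gives a section $Y'$ of $\Theta$ with $(\mathcal L_\xi+\frac n2)Y'=Y$. The flow of $\xi$ is holomorphic, so after replacing $\Psi$ by $\Psi-\bar\partial Y'$ we may assume that $\Psi$ has rate $-n/2$. On sections of $\Theta$ we have $2\bar\partial^*\bar\partial=\nabla^*\nabla$. By Lemma \ref{lem:cone}(i) there is a section $X$ of rate $1-n/2$ with $\bar\partial^*\bar\partial X=\bar\partial^*\Psi$. Then $\Psi-\bar\partial X\in\cK$, which proves surjectivity.

Finally let $M$ be 3-Sasakian. Its universal covering is compact, so we may assume that $M$ is simply connected. The parallel holomorphic symplectic form identifies $\wedge^{0,1}\otimes\Theta$ with $\wedge^{1,1}$. If $n\geq7$, then $m\geq3$, and \eqref{K} and Lemma \ref{lem:cone}(ii) with $p=2$ give $\cK=0$. If $n=3$, the cone is flat, so $D_{TC}^2=\nabla^*\nabla$ and Lemma \ref{lem:cone}(i) applies directly.
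\end{proof}

\section{Examples and Applications}\label{sec:ex}
\subsection{Nearly K\"ahler manifolds}
For a compact simply connected simple Lie group $G$, the 3-symmetric space $G^3/\Delta G\cong G\times G$ is a strict nearly K\"ahler spin manifold with $b_3=2$. By Theorem \ref{thmA}, it has non-zero Rarita-Schwinger fields only for $G=\mathrm{SU}(2)$. So the correspondence with harmonic 3-forms is special to dimension six.

We can also drop strictness. The universal covering of a compact nearly K\"ahler manifold is a product $M_0\times M'$, with $M_0$ K\"ahler and $M'$ compact and strict \cite{Nagy1}.

\begin{corollary}\label{cor:nonstrict}
Let $M$ be a compact nearly K\"ahler spin manifold which is not K\"ahler. Then
\[
\ker D_{TM}=\RS(M)\cong\big(\ker D_{M_0}\otimes\RS(M')\big)^{\pi_1(M)},
\]
where $\ker D_{M_0}$ is the space of smooth harmonic spinors on $M_0$. In particular, $\RS(M)=0$ unless $\dim M'=6$ and $b_3(M')\neq0$.
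\end{corollary}

\begin{proof}
The distribution $TM_0=\ker r$ and its complement descend to $M$. So $D_{TM}$ is the sum of two anticommuting formally self-adjoint operators, one along each distribution, and both annihilate any $\phi\in\ker D_{TM}$. Lift $\phi$ to $M_0\times M'$. On each slice $\{y\}\times M'$, its $TM_0$-part consists of harmonic spinors of $M'$, which vanish because $\scal_{M'}>0$. Its $TM'$-part lies in $(S_{M_0})_y\otimes\RS(M')$ by Theorem \ref{thmA}. The equation along $M_0$ says that the coefficients are harmonic spinors. Conversely, every invariant section of this form is a Rarita-Schwinger field on $M$.
\end{proof}

\subsection{Brieskorn-Pham links}
Let $n=2m+1\geq5$ and $f=\sum_{i=1}^{m+2}z_i^{a_i}$ with all $a_i\geq2$. The link $M^n$ of $Y=\{f=0\}\subset\C^{m+2}$ is simply connected. Liu, Sano and Tasin \cite{LST}, building on \cite{CS}, proved the following. If
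\begin{equation}\label{LST}
1<\sum_i\frac1{a_i}<1+\frac{m+1}{\max_ia_i},
\end{equation}
then $M$ has a Sasaki-Einstein metric with cone $C=Y\setminus\{0\}$, for which $\xi z_i=(w/a_i)z_i$ with a constant $w>0$.

To find $w$, divide the parallel holomorphic volume form by the residue of $dz_1\wedge\dots\wedge dz_{m+2}/f$. The quotient is a homogeneous holomorphic function without zeros. Both it and its inverse extend over the vertex, so its weight is zero. Comparing weights gives
\begin{equation}\label{weight}
w\Big(\sum_i\frac1{a_i}-1\Big)=m+1.
\end{equation}

\begin{proposition}\label{prop:count}
For this metric,
\[
\dim\RS(M)=2\,\#\Big\{b\in\mathbb Z^{m+2}\ \Big|\ 0\leq b_i\leq a_i-2,\ \ w\Big(\sum_i\frac{b_i}{a_i}-1\Big)=-\frac n2\Big\}.
\]
\end{proposition}

\begin{proof}
We recall the standard computation of $H^1(C,\Theta)$ (cf.\ \cite{Schlessinger}). The Stein space $Y$ has depth $m+1\geq3$ at the vertex, so $H^0(C,\mathcal O)=\mathcal O(Y)$ and $H^1(C,\mathcal O)=0$ \cite{Scheja}. The exact sequence
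\[
0\longrightarrow\Theta\longrightarrow\mathcal O^{m+2}\xrightarrow{\ df\ }\mathcal O\longrightarrow0
\]
on $C$ therefore identifies $H^1(C,\Theta)$ with $\C[z]/(z_1^{a_1-1},\dots,z_{m+2}^{a_{m+2}-1})$. Since $f$ has weight $w$, the class of the monomial $z^b$ has weight $w\sum_ib_i/a_i-w$. Now apply Theorem \ref{thmB}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
Put $(\nu_1,\dots,\nu_m)=(n,n+2,n+1,\dots,n+1)$, and let $d$ be any positive common multiple of the $\nu_i$. Choose
\[
a_i=d/\nu_i\quad(i\leq m),\qquad a_{m+1}=a_{m+2}=2.
\]
Then $\sum_i1/a_i=1+m(n+1)/d$ and $\max_ia_i=d/n$. So \eqref{LST} holds because $m<n$, and \eqref{weight} gives $w=d/(2m)$. The equation in Proposition \ref{prop:count} becomes
\[
\nu_1b_1+\dots+\nu_mb_m=d-mn.
\]
Every solution in non-negative integers satisfies $b_i\leq a_i-2$, since $mn>\nu_i$. The coprime numbers $n$ and $n+2$ both divide $d$, and we have the solutions
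\[
b_1=\frac dn-m-(n+2)j,\qquad b_2=nj,\qquad b_3=\dots=b_m=0
\]
for $0\leq j<\frac d{n(n+2)}$. Hence
\[
\dim\RS(M)\geq\frac{2d}{n(n+2)},
\]
which is unbounded as $d$ grows.

For $n=5$ and $d=35l$ there are no other solutions. So the link of
\[
z_1^{7l}+z_2^{5l}+z_3^2+z_4^2=0
\]
has $\dim\RS=2l$. For $l=1$ this link is diffeomorphic to $S^5$ \cite{Brieskorn}.
\end{proof}

Simply connected Sasaki-Einstein 7-manifolds carry nearly parallel $\mathrm G_2$-structures. The case $n=7$ therefore also shows that the eigenspace found in \cite{Ohno} can have arbitrarily large dimension.

\end{document}
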